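\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bU}{\mathbf U}
\newcommand{\dU}{\dot{\mathbf U}(\widehat{\mathfrak{sl}}_n)}
\newcommand{\UN}{\mathbf U(\widehat{\mathfrak{sl}}_N)^+}
\newcommand{\dB}{\dot{\mathbf B}(n)}
\newcommand{\BN}{\mathbf B(N)^{\mathrm{ap}}}
\newcommand{\sH}{\mathcal H}
\newcommand{\sS}{\mathcal S}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bd}{\mathbf d}
\newcommand{\bL}{\mathbf L}
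\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathsf I}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\la}{\lambda}
\newcommand{\ti}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\err}{O(v^{-2m})}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Canonical bases of modified quantum affine $\mathfrak{sl}_n$]
{A direct proof of the Fu--Shoji theorem on canonical bases of modified quantum affine $\mathfrak{sl}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Shoji showed that, for $N>n$, every structure constant for the canonical basis of $\dU$ occurs as a structure constant for the canonical basis of $\UN$, and therefore lies in $\N[v,v^{-1}]$. We give a short proof of this theorem, with the same explicit indices, starting from Lusztig's definition of the canonical basis. The proof rests on one commutator computation and one factorization in affine quantum Schur algebras. It uses neither the compatibility theorem of Schiffmann--Vasserot and McGerty nor the canonical bases of the Schur algebras.
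\end{abstract}

\sloppy\maketitle

\section{Introduction}

Let $\bU$ be a quantum group of symmetric type over $\Q(v)$. Its positive part $\bU^+$ carries the canonical basis of Lusztig and Kashiwara \cite{L1,K}, and by a theorem of Lusztig \cite[14.4.13]{L3} the product of two basis elements has coefficients in $\N[v,v^{-1}]$.

The modified form $\dot\bU$ also has a canonical basis, for which the same positivity was conjectured in \cite[25.4.2]{L3}. Fu and Shoji \cite[5.4, 5.5]{FS} proved a sharper statement for $\dU$: the structure constants for its canonical basis $\dB$ are equal to explicitly indexed structure constants for the canonical basis $\BN$ of $\UN$, for any $N>n$. Fang and He \cite{FH1,FH2} have recently proved the conjecture in all symmetric types. They enlarge the Dynkin diagram by attaching a new vertex to each old one, so their comparison is with a different algebra.

The earlier proofs in affine type $A$ pass through the canonical basis of the affine quantum Schur algebra $\sS(n,r)$. They depend on the compatibility of that basis with $\dB$ under the homomorphism $\zeta_r:\dU\to\sS(n,r)$. Schiffmann and Vasserot \cite{SV} established the compatibility using crystal bases, and McGerty \cite{M} gave a second proof using inner products. Li and Wang \cite[\S3]{LW} observed that positivity follows from McGerty's work and the intersection cohomology description of the basis of $\sS(n,r)$. The proof in \cite{FS} combines \cite{SV} with the transfer maps of \cite{L5} and the Kazhdan--Lusztig basis of the affine Hecke algebra.

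In this paper we prove the theorem of Fu and Shoji without these tools. We need only the standard basis of $\sS(n,r)$, and we do not even use a bar involution on $\sS(n,r)$. There are two steps. In Theorem \ref{leading} we show that, for large $r$, the map $\zeta_r$ sends an element of $\dB$ to a standard basis element modulo $v^{-1}$. The reason is that, as $r\to\infty$, the multiplication formula in $\sS(n,r)$ becomes the coproduct formula on the tensor products which define $\dB$. In Lemma \ref{monomial} we show that, up to a central shift, every monomial in the $E_i$ \emph{and} the $F_i$ has the same image as a monomial of $\UN$. Hence bar invariance passes directly from $\dU$ to $\UN$, where it turns the congruence into an equality (Proposition \ref{transfer}). The comparison of structure constants and the positivity follow in Theorems \ref{main} and \ref{positivity}. The results we quote are collected in \S2. They are Lusztig's basic theorems on the two canonical bases and the defining properties of $\zeta_r$.

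Several ideas are borrowed. Shifting a matrix and inserting zero rows and columns is the device of \cite{FS}. The polynomial dependence on $v^{-2m}$ used in \S3 goes back to \cite[4.2]{BLM}. The closest earlier argument to \S3 is McGerty's computation of the limiting inner product \cite[\S\S4--5]{M}, and Theorem \ref{leading} is a weak form of the results of \cite{SV,M}. Limits of pure tensors appear in Wang's PBW bases for $\dot\bU$ \cite{W}. Lemma \ref{monomial} extends the known expression of the rotation element by divided powers at weights with a zero entry; see \cite{DG} and \cite[2.12]{MT}.

{\bf Notation:} Throughout, $N>n\geq2$ and $\sZ=\Z[v,v^{-1}]$. We identify $\Z^n$ with the set of $n$-periodic sequences, order it componentwise, and put $\one=(1,\dots,1)$. Let $\Lambda(n,r)$ be the set of $\la\in\N^n$ with $\la_1+\dots+\la_n=r$.

Let $\Theta(n)$ be the set of matrices $A=(a_{i,j})_{i,j\in\Z}$ over $\N$ with $a_{i+n,j+n}=a_{i,j}$ and with finitely many nonzero entries in each row. We write $\ro(A),\co(A)\in\N^n$ for the row and column sums, $\sigma(A)$ for the sum of the entries in rows $1,\dots,n$, and ${}^t\!A$ for the transpose. The identity matrix is $\Id$. The matrix $E^{i,j}$ has entry $1$ at the positions $(i+sn,j+sn)$, $s\in\Z$, and $0$ elsewhere. Let $\Theta^+(n)$ be the subset of strictly upper triangular matrices. We call $A$ aperiodic if every diagonal other than the main one contains a zero, and we mark subsets of aperiodic matrices by $\ap$.

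We put $[a]_v=(v^a-v^{-a})/(v-v^{-1})$. In a $\Q(v)$-space with a specified standard basis, $w\equiv w'$ means that all coordinates of $w-w'$ vanish at $v=\infty$.

\section{Preliminaries}

\subsection{}
Consider nilpotent representations of the cyclic quiver with arrows $i\to i+1$, $i\in\Z/n\Z$. For $i<j$ let $M^{i,j}$ be the indecomposable one with top at $i$ and length $j-i$. For $P=(p_{i,j})\in\Theta^+(n)$ let $M(P)=\bigoplus_{1\leq i\leq n,\,j>i}p_{i,j}M^{i,j}$, with dimension vector $\bd(P)$. The Ringel--Hall algebra $\sH(n)$ has a $\Q(v)$-basis $\{u_P\}$, is graded by $\bd$, and has product
$$u_Pu_Q=v^{\langle\bd(P),\bd(Q)\rangle}\sum_D\varphi^D_{P,Q}u_D,\qquad
\langle\alpha,\beta\rangle=\sum_{i=1}^n\alpha_i(\beta_i-\beta_{i+1}).$$
Here the polynomial $\varphi^D_{P,Q}$ counts, over a field with $v^2$ elements, the submodules of $M(D)$ isomorphic to $M(Q)$ with quotient isomorphic to $M(P)$. The standard basis of $\sH(n)$ consists of the elements $\ti u_P=v^{\dim\End M(P)-\dim M(P)}u_P$.

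The elements $u_i=u_{E^{i,i+1}}$ generate a copy of $\bU(\widehat{\mathfrak{sl}}_n)^+$ \cite{R}, which we denote by $\bU^+_n$. Their divided powers are $u_i^{(a)}=\ti u_{aE^{i,i+1}}$. A \emph{monomial} is a product of divided powers. The bar involution of $\bU_n^+$ fixes the monomials and inverts $v$.

\begin{Thm}[{Lusztig \cite{L2}, \cite[14.4]{L3}; see also \cite[7.5]{VV}}]\label{half}
The canonical basis of $\bU_n^+$ has the form $\mathbf B(n)^{\ap}=\{\theta_P\mid P\in\Theta^+(n)^{\ap}\}$. It is a $\sZ$-basis of the $\sZ$-span of the monomials, its elements are bar invariant, and
\begin{equation}\label{tri}
\theta_P\in\ti u_P+\sum_Q v^{-1}\Z[v^{-1}]\,\ti u_Q,
\end{equation}
where $M(Q)$ runs over the proper degenerations of $M(P)$. The anti-automorphism $*$ fixing all $u_i$ permutes this basis. The constants defined by $\theta_P\theta_Q=\sum_D\mathsf f_{P,Q,D}\theta_D$ lie in $\N[v,v^{-1}]$.
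\end{Thm}

The top of $M(P)$ has dimension vector $\ro(P)$, and it can only grow under degeneration. Thus $\ro(Q)\geq\ro(P)$ in \eqref{tri}.

\subsection{}
From now on $\bU$ is the quantum group with generators $E_i,F_i,K_i^{\pm1}$ attached to the Cartan matrix $(c_{i,j})$ of type $A_{n-1}^{(1)}$. We follow the conventions of \cite{L3}, so that
$$\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=1\ot F_i+F_i\ot K_i^{-1}.$$
Let $x\mapsto x^+$ be the homomorphism $\bU_n^+\to\bU$ with $u_i^+=E_i$, and let $y\mapsto y^-$ be the \emph{anti}-homomorphism with $u_i^-=F_i$.

Put $X=\Z^n/\Z\one$, and regard the class $\bar\la$ of $\la$ as the weight on which $K_i$ acts by $v^{\la_i-\la_{i+1}}$. Then $\dU=\bigoplus_{\bar\la\in X}\bU1_{\bar\la}$, and this algebra is spanned by the elements $x^+y^-1_{\bar\la}$. A \emph{monomial of length $\ell$} in $\dU$ is a product $g_1\cdots g_\ell1_{\bar\la}$ in which each $g_s$ is some $E_i^{(a)}$ or $F_i^{(a)}$. Again the bar involution fixes the monomials.

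Given $\la\in\Z^n$ and a large integer $m$, let $\xi$ be a lowest weight vector and $\xi'$ a highest weight vector of simple $\bU$-modules, with
$$K_i\xi=v^{-m}\xi,\qquad K_i\xi'=v^{m+\la_i-\la_{i+1}}\xi'\qquad\text{for all }i.$$
Then $\xi\ot\xi'$ has weight $\bar\la$. Define
$$\pi_m:\bU_n^+\ot\bU_n^+\to\bU\xi\ot\bU\xi',\qquad x\ot y\mapsto x^+\xi\ot y^-\xi'.$$
The pairs $(P,Q)$ with $\pi_m(\theta_P\ot\theta_Q)\neq0$ index a basis of the target, and any given pair is among them for large $m$ \cite[3.5.6, 14.4.11]{L3}.

Let $\sY(n)=\{A\in\Theta(n)^{\ap}\mid A-\Id\notin\Theta(n)\}$. Write $A\in\sY(n)$ as $P+{}^tQ$ plus a diagonal matrix, with $P,Q\in\Theta^+(n)$, and put $\la=\co(A)$. The map $A\mapsto(P,Q,\bar\la)$ is a bijection onto $\Theta^+(n)^{\ap}\times\Theta^+(n)^{\ap}\times X$. In the notation of \cite[25.2]{L3} we set
$$\fc_A=\theta_P\,\diamondsuit_{\bar\la}\,\theta_Q^*,$$
where $*$ compensates for our convention on $y^-$. Thus $\dB=\{\fc_A\mid A\in\sY(n)\}$. The following properties are part of the construction of this basis.

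\begin{Thm}[{Lusztig \cite[24.3.3, 25.2]{L3}}]\label{modified}
The set $\dB$ is a $\sZ$-basis of the $\sZ$-span of the monomials of $\dU$. The element $\fc_A$ is bar invariant and lies in $1_{\ol{\ro(A)}}\dU1_{\ol{\co(A)}}$. With $P,Q,\la$ as above and $m$ large,
\begin{equation}\label{diamond}
\fc_A(\xi\ot\xi')\in\pi_m\Big(\theta_P\ot\theta_Q+\sum_{P',Q'}v^{-1}\Z[v^{-1}]\,\theta_{P'}\ot\theta_{Q'}\Big).
\end{equation}
\end{Thm}

\subsection{}
We recall the affine quantum Schur algebra from \cite[\S1]{L4}. Fix a free $\mathbb F_q[\epsilon,\epsilon^{-1}]$-module of rank $r$. An \emph{$n$-chain} is an increasing sequence $\bL=(L_i)_{i\in\Z}$ of $\mathbb F_q[\epsilon]$-lattices in it with $L_{i-n}=\epsilon L_i$. Its \emph{type} is $(\dim L_i/L_{i-1})_i\in\Lambda(n,r)$. The orbits $\sO_A$ of the automorphism group on pairs of chains are indexed by the $A\in\Theta(n)$ with $\sigma(A)=r$, through
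$$a_{i,j}=\dim\,(L_i\cap L_j')/(L_{i-1}\cap L_j'+L_i\cap L'_{j-1}).$$
The characteristic functions $e_A$ of the orbits multiply by convolution, with structure constants polynomial in $q=v^2$. This defines the $\Q(v)$-algebra $\sS(n,r)$. Its standard basis is
$$[A]=v^{-d_A}e_A,\qquad d_A=\sum_{1\leq i\leq n,\ k\leq i,\ l>j}a_{i,j}a_{k,l}.$$
The elements $1_\la=[\diag(\la)]$ are orthogonal idempotents, and $[A]=1_{\ro(A)}[A]1_{\co(A)}$. The map $\tau:[A]\mapsto[{}^t\!A]$ is an anti-automorphism \cite[1.11]{L4}.

The next lemma is \cite[7.6]{VV}; we include the short proof.

\begin{Lem}
The linear map $\psi:\sH(n)\to\sS(n,r)$ given by
$\psi(\ti u_P)=\sum_{\mu\in\Lambda(n,r-\sigma(P))}[P+\diag(\mu)]$
is an algebra homomorphism.
\end{Lem}
\begin{proof}
Let $A=P+\diag(\mu)$, $\la=\ro(A)$ and $\alpha=\bd(P)$. The orbit $\sO_A$ consists of the pairs $\bL\supseteq\bL'$ with $\bL$ of type $\la$ and $\bL/\bL'\cong M(P)$. We have $\alpha_i=\sum_{k\leq i<l}p_{k,l}$ and $\dim\End M(P)=\sum_{1\leq i\leq n,\,k\leq i<l\leq j}p_{i,j}p_{k,l}$. Hence $d_A=\la\cdot\alpha-\dim\End M(P)$, where $\la\cdot\alpha=\sum_{i=1}^n\la_i\alpha_i$. So $\psi(u_P)$ takes the value $v^{\dim M(P)-\la\cdot\alpha}$ on these pairs. The type of $\bL'$ is $\la'=(\la_i-\alpha_i+\alpha_{i-1})_i$, and $\la'\cdot\beta=\la\cdot\beta-\langle\alpha,\beta\rangle$ for all $\beta$. Since the chains between $\bL$ and $\bL''\subseteq\bL$ correspond to the submodules of $\bL/\bL''$, convolution reproduces the product of $\sH(n)$.
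\end{proof}

Put $\be_i=\psi(u_i)$ and $\bff_i=\tau(\be_i)$.

\begin{Thm}[{\cite{GV,L4}; see also \cite[3.6.3]{DDF}, \cite[\S2 and 4.1]{M}}]\label{schur}
There is an algebra homomorphism $\zeta_r:\dU\to\sS(n,r)$ such that
$$\zeta_r(x^+y^-1_{\bar\mu})=\psi(x)\,\tau\psi(y)\,1_\mu\qquad(x,y\in\bU_n^+,\ \mu\in\Lambda(n,r)),$$
and $\zeta_r(1_{\bar\la})=0$ if $\bar\la$ has no representative in $\Lambda(n,r)$. Moreover,
\begin{align}
\be_i[A]&=\sum_{p:\,a_{i+1,p}\geq1}v^{\sum_{j>p}(a_{i,j}-a_{i+1,j})}\,[a_{i,p}+1]_v\,[A+E^{i,p}-E^{i+1,p}],\label{mulE}\\
\bff_i[A]&=\sum_{p:\,a_{i,p}\geq1}v^{\sum_{j<p}(a_{i+1,j}-a_{i,j})}\,[a_{i+1,p}+1]_v\,[A-E^{i,p}+E^{i+1,p}].\label{mulF}
\end{align}
\end{Thm}

\section{Leading terms in affine quantum Schur algebras}

\subsection{}
In this section we fix $\la\in\Z^n$ and let $r=\la_1+\dots+\la_n+mn$. Each formula containing $m$ is asserted for all sufficiently large $m$. The symbol $\err$ stands for a finite sum $\sum_{s\geq1}v^{-2ms}w_s$ whose coefficients $w_s$ do not depend on $m$. Such a sum is $\equiv0$ for large $m$. Also, if $w$ does not depend on $m$ and $w+\err=0$, then $w=0$.

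Define a linear map
$$\kappa_m:\sH(n)\ot\sH(n)\to\sS(n,r),\qquad\ti u_P\ot\ti u_Q\mapsto[A],$$
where $A$ is $P+{}^tQ$ plus the diagonal matrix which makes $\co(A)=\la+m\one$. We read $[A]$ as $0$ if an entry is negative. Each diagonal entry of $A$ is $m$ plus a constant, so $\kappa_m$ is injective on any fixed finite dimensional subspace for large $m$. By definition,
\begin{equation}\label{edges}
\kappa_m(x\ot1)=\psi(x)1_{\la+m\one},\qquad\kappa_m(1\ot y)=\tau\psi(y)1_{\la+m\one}.
\end{equation}
For $x,y$ homogeneous of degrees $\alpha,\beta$, put
$$\omega_i(x\ot y)=\la_i-\la_{i+1}+\sum_{j=1}^nc_{i,j}(\alpha_j-\beta_j).$$
This number equals $\ro(A)_i-\ro(A)_{i+1}$ for every $[A]$ occurring in $\kappa_m(x\ot y)$. If $x,y\in\bU_n^+$, then $K_i$ acts on $\pi_m(x\ot y)$ by $v^{\omega_i(x\ot y)}$. Finally let $\gamma=v/(1-v^{-2})$.

\begin{Lem}\label{split}
There are linear operators $\partial_i,\partial_i'$ on $\sH(n)$, lowering degrees by $\deg u_i$, such that $\partial'_i(u_i)=\gamma$ and, for homogeneous $x,y$ and $\omega=\omega_i(x\ot y)$,
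\begin{align}
\be_i\,\kappa_m(x\ot y)&=\kappa_m\big(u_ix\ot y+v^{\omega}\,x\ot\partial_iy+\err\big),\label{limE}\\
\bff_i\,\kappa_m(x\ot y)&=\kappa_m\big(x\ot yu_i+v^{-\omega}\,\partial'_ix\ot y+\err\big).\label{limF}
\end{align}
\end{Lem}
\begin{proof}
Let $x=\ti u_P$, $y=\ti u_Q$ and $[A]=\kappa_m(x\ot y)$. We cut the sum \eqref{mulE} at the diagonal.

The terms with $p>i$ change only $P$ and the diagonal, and their coefficients involve only $P$. (For $p=i+1$ the condition $a_{i+1,p}\geq1$ holds because $m$ is large.) When $Q=0$ there are no other terms, and the sum is $\kappa_m(u_ix\ot1)$ by \eqref{edges}. So for any $Q$ these terms add up to $\kappa_m(u_ix\ot y)$.

A term with $p\leq i$ leaves $P$ unchanged and shortens a summand $M^{p,i+1}$ of $M(Q)$ by one. Since $\omega=\sum_j(a_{i,j}-a_{i+1,j})$, its coefficient is
$$v^{\omega}\cdot v^{\sum_{j\leq p}a_{i+1,j}-\sum_{j<p}a_{i,j}}\;\frac{1-v^{-2a_{i,p}-2}}{1-v^{-2}}.$$
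Apart from $v^\omega$, this involves only $Q$, except that for $p=i$ it contains $v^{-2a_{i,i}-2}=\err$. Dropping this power and the factor $v^\omega$ defines $\partial_i\ti u_Q$ and proves \eqref{limE}.

In the same way, the terms of \eqref{mulF} with $p\leq i$ add up to $\kappa_m(x\ot yu_i)$. A term with $p>i$ leaves $Q$ unchanged, shortens a summand $M^{i,p}$ of $M(P)$ by one, and has coefficient
$$v^{-\omega}\cdot v^{\sum_{j\geq p}a_{i,j}-\sum_{j>p}a_{i+1,j}}\;\frac{1-v^{-2a_{i+1,p}-2}}{1-v^{-2}}.$$
Dropping $v^{-2a_{i+1,i+1}-2}$ and $v^{-\omega}$ defines $\partial'_i\ti u_P$ and proves \eqref{limF}. For $P=E^{i,i+1}$ only $p=i+1$ contributes, and it gives $\partial_i'(u_i)=\gamma$.
\end{proof}

The commutator relation now determines $\partial_i$ on $\bU_n^+$.

\begin{Lem}\label{leibniz}
For $y\in\sH(n)$ we have $\partial_i(yu_j)=v^{c_{i,j}}\partial_i(y)u_j+\delta_{i,j}\gamma y$.
\end{Lem}
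\begin{proof}
Let $y$ be homogeneous and $\omega=\omega_i(1\ot y)$. By degrees, $\partial'_j(1)=0$ and $\partial_j'(u_i)=\delta_{i,j}\gamma$. So Lemma \ref{split} shows that $\be_i\bff_j$ and $\bff_j\be_i$ send $\kappa_m(1\ot y)$ to the images under $\kappa_m$ of
\begin{gather*}
u_i\ot yu_j+v^{\omega-c_{i,j}}\,1\ot\partial_i(yu_j)+\err,\\
u_i\ot yu_j+\delta_{i,j}v^{-\omega-2}\gamma\,1\ot y+v^{\omega}\,1\ot\partial_i(y)u_j+\err,
\end{gather*}
respectively. As $\zeta_r$ is a homomorphism, $\be_i\bff_j-\bff_j\be_i$ acts on $\kappa_m(1\ot y)$ by the scalar $\delta_{i,j}[\omega]_v$. Therefore
$$v^{\omega-c_{i,j}}\partial_i(yu_j)-v^\omega\partial_i(y)u_j
=\delta_{i,j}\big([\omega]_v+v^{-\omega-2}\gamma\big)y=\delta_{i,j}v^{\omega-2}\gamma y.\qedhere$$
\end{proof}

\subsection{}
We can now compare $\sS(n,r)$ with the tensor products of \S2.2.

\begin{Prop}\label{compare}
For each $g\in\dU1_{\bar\la}$ there is $w\in\bU_n^+\ot\bU_n^+$, independent of $m$, such that
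$$\zeta_r(g)=\kappa_m\big(w+\err\big)\quad\text{and}\quad g(\xi\ot\xi')=\pi_m\big(w+\err\big).$$
\end{Prop}
\begin{proof}
In $\bU$ we have
$$E_iK_i^{-1}F_j=v^{c_{i,j}}F_jE_iK_i^{-1}+\delta_{i,j}\gamma(1-K_i^{-2}),$$
and $K_i^{-2}$ acts on $y^-\xi'$, for homogeneous $y$, by a scalar $\err$. Up to this scalar, the relation is the recursion of Lemma \ref{leibniz}. Since $\partial_i(1)=0$ and $E_i\xi'=0$, induction on the length of a word $y$ in the $u_j$ gives $\partial_iy\in\bU_n^+$ and
$$E_iK_i^{-1}y^-\xi'=\big(\partial_iy+\err\big)^-\xi'.$$
Now $\Delta(E_i)=E_i\ot1+(1\ot E_iK_i^{-1})(K_i\ot K_i)$. Hence, for homogeneous $x,y\in\bU_n^+$ and $\omega=\omega_i(x\ot y)$,
$$E_i\,\pi_m(x\ot y)=\pi_m\big(u_ix\ot y+v^{\omega}\,x\ot\partial_iy+\err\big).$$
This is the same formula as \eqref{limE}. So if the proposition holds for $g$, it holds for $E_ig$. It holds for $g=y^-1_{\bar\la}$ with $w=1\ot y$, by \eqref{edges} and $F_j\xi=0$. It therefore holds for all $x^+y^-1_{\bar\la}$, and these span $\dU1_{\bar\la}$.
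\end{proof}

For $A\in\sY(n)$ and $r=\sigma(A)+mn$ with $m\in\N$, put $A_r=A+m\Id$.

\begin{Thm}\label{leading}
For $A\in\sY(n)$ and all large $r\in\sigma(A)+n\N$ we have $\zeta_r(\fc_A)\equiv[A_r]$.
\end{Thm}
\begin{proof}
Let $P,Q,\la$ be attached to $A$ as in \S2.2, and apply Proposition \ref{compare} to $g=\fc_A$. In the second equality, $w+\err$ lies in the span of a fixed finite set of tensors $\theta_{P'}\ot\theta_{Q'}$, which we may take to contain $\theta_P\ot\theta_Q$. For large $m$ the map $\pi_m$ sends these to distinct basis vectors. So \eqref{diamond} and \eqref{tri} give $w\equiv\ti u_P\ot\ti u_Q$ with respect to the standard basis of $\sH(n)\ot\sH(n)$. The first equality then gives $\zeta_r(\fc_A)\equiv\kappa_m(\ti u_P\ot\ti u_Q)=[A_r]$.
\end{proof}

\section{Connection between $\dB$ and $\BN$}

\subsection{}
Let $\rho\in\sS(n,r)$ be the characteristic function of the pairs $(\bL,\bL')$ with $L_i'=L_{i-1}$ for all $i$. Shifting the rows or the columns of $A$ does not change $d_A$. Hence $[A]\rho=[(a_{i,j-1})]$ and $\rho[A]=[(a_{i+1,j})]$, and by periodicity $z=\rho^n$ is central.

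An $n$-chain $\bL$ gives an $N$-chain $\ti\bL$ with $\ti L_i=L_{\min(i,n)}$ for $1\leq i\leq N$. If $\bL$ has type $\la$, then $\ti\bL$ has type $\ti\la=(\la_1,\dots,\la_n,0,\dots,0)$, and every $N$-chain of type $\ti\la$ arises from a unique $\bL$. The orbit $\sO_A$ is carried onto $\sO_{\ti A}$, where $\ti A\in\Theta(N)$ is obtained by inserting zero rows and columns:
$$\ti a_{i,j+sN}=a_{i,j+sn}\qquad(1\leq i,j\leq n,\ s\in\Z),$$
and the other entries in rows $1,\dots,N$ are zero. Since $d_{\ti A}=d_A$, we get a nonunital algebra homomorphism $\iota:\sS(n,r)\to\sS(N,r)$, $[A]\mapsto[\ti A]$; compare \cite[\S4.1]{DDF}.

For $k\in\N$ let $A\sh{k}\in\Theta(N)$ be obtained from the shifted matrix $(a_{i,j-kn})$ by this insertion. Then
\begin{equation}\label{shift}
\iota(z^k[A])=[A\sh k],\qquad\ro(A\sh k)=\ti{\ro(A)}.
\end{equation}
The matrix $A\sh k$ has a zero row, so it is aperiodic. It lies in $\Theta^+(N)^{\ap}$ once $k$ exceeds a bound which depends neither on $N$ nor on the diagonal of $A$.

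For $\la\in\Lambda(n,r)$ define
$$\psi_\la:\bU_N^+\to\sS(N,r),\qquad\psi_\la(x)=1_{\ti\la}\,\psi(x).$$
Since $\psi$ is a homomorphism,
\begin{equation}\label{product}
\psi_\la(xx')=\psi_\la(x)\psi_\mu(x')\qquad\text{whenever }\psi_\la(x)=\psi_\la(x)1_{\ti\mu}.
\end{equation}

\begin{Lem}\label{monomial}
Let $\la\in\Lambda(n,r)$, let $g\in1_{\bar\la}\dU$ be a monomial of length $\ell$, and let $k\geq\ell$. Then $\iota(z^k\zeta_r(g))=\psi_\la(x)$, where $x\in\bU_N^+$ is a monomial or zero.
\end{Lem}
\begin{proof}
Call $[A]$ \emph{bidiagonal} if $A=\diag(\la-\alpha)+\sum_{i=1}^n\alpha_iE^{i,i+1}$ for some $\la\in\Lambda(n,r)$ and $0\leq\alpha\leq\la$. In this case $d_A=\sum_{i=1}^n\alpha_i(\la_i-\alpha_i)$, and $\sO_A$ consists of the pairs in which $\bL$ has type $\la$,
\begin{equation}\label{between}
L_{i-1}\subseteq L_i'\subseteq L_i\quad\text{and}\quad\dim L_i/L_i'=\alpha_i\quad\text{for all }i.
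\end{equation}
We claim that
\begin{equation}\label{factor}
\iota([A])=\psi_\la\big(u_n^{(\alpha_n)}u_{n-1}^{(\alpha_{n-1})}\cdots u_1^{(\alpha_1)}\cdot u_{n+1}^{(\alpha_n)}u_{n+2}^{(\alpha_n)}\cdots u_N^{(\alpha_n)}\big).
\end{equation}
Indeed, $\psi(u_i^{(a)})$ replaces the $i$th lattice of a chain, together with its $\epsilon$-translates, by a sublattice of codimension $a$ containing the $(i-1)$st. It does so with weight $v^{-a(t-a)}$, where $t$ is the $i$th entry of the type of the chain. Start from $\ti\bL$ with $\bL$ of type $\la$. The first $n$ factors replace $L_n,\dots,L_1$, in this order, by arbitrary lattices $L_n',\dots,L_1'$ satisfying \eqref{between}. At the step $i=1$ the preceding lattice is still $\epsilon\ti L_N=L_0$, because $N>n$. These steps have total weight $v^{-d_A}$. For each remaining factor we have $t=a=\alpha_n$, so the only choice is to replace the next copy of $L_n$ by $L_n'$, with weight $1$. Thus we reach each $\ti{\bL'}$ with $(\bL,\bL')\in\sO_A$ exactly once, and no other chain. This proves \eqref{factor}.

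Each of the elements
$$1_\mu,\qquad 1_\mu\rho,\qquad\zeta_r(E_i^{(a)}1_{\bar\mu}),\qquad\zeta_r(F_i^{(a)}1_{\bar\mu})\rho$$
is bidiagonal or zero. For the last one, note that $\rho$ moves the subdiagonal to the diagonal and the diagonal to the superdiagonal. Since $z=\rho^n$ is central, we may place one factor $z$ after each of the $\ell$ divided powers in $\zeta_r(g)$, and the remaining $k-\ell$ factors at the end. Hence $z^k\zeta_r(g)$ is zero or a product of bidiagonal elements with matching row and column sums. Now apply \eqref{factor} and \eqref{product}.
\end{proof}

\subsection{}
Let $\sR$ be the ring of bar invariant elements of $\Q[v,v^{-1}]$. By Theorem \ref{half}, every monomial of $\bU_N^+$ has coordinates in $\sR$ with respect to $\BN$. For $D\in\Theta^+(N)^{\ap}$, formula \eqref{tri} and the remark following it give
\begin{equation}\label{cut}
\begin{aligned}
\psi_\la(\theta_D)&\equiv[D+\diag(\ti\la-\ro(D))]&&\text{if }\ro(D)\leq\ti\la,\\
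\psi_\la(\theta_D)&=0&&\text{otherwise.}
\end{aligned}
\end{equation}

\begin{Lem}\label{rigid}
Let $x=\sum_Dp_D\theta_D\in\bU_N^+$ with all $p_D\in\sR$. If $\psi_\la(x)\equiv0$, then $p_D=0$ whenever $\ro(D)\leq\ti\la$, and hence $\psi_\la(x)=0$.
\end{Lem}
\begin{proof}
Suppose that the $p_D$ with $\ro(D)\leq\ti\la$ are not all zero, and let $s$ be the highest power of $v$ occurring in them. Bar invariance gives $s\geq0$, so $v^{-s}\psi_\la(x)\equiv0$. But by \eqref{cut}, $v^{-s}\psi_\la(x)$ is congruent to a nonzero $\Q$-linear combination of standard basis elements. This is impossible.
\end{proof}

\begin{Prop}\label{transfer}
Let $A\in\sY(n)$. For all large $k$ and all large $r\in\sigma(A)+n\N$, with bounds depending only on $A$, we have $A_r\sh k\in\Theta^+(N)^{\ap}$ and
$$\iota\big(z^k\zeta_r(\fc_A)\big)=\psi_\la\big(\theta_{A_r\sh k}\big),\qquad\text{where }\la=\ro(A_r).$$
\end{Prop}
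\begin{proof}
By Theorem \ref{modified}, $\fc_A$ is a $\sZ$-linear combination of monomials in $1_{\bar\la}\dU$. Averaging this expression with its image under the bar involution, we may take the coefficients in $\sR$. Let $k$ be at least the length of each of these monomials, and so large that $A_r\sh k\in\Theta^+(N)^{\ap}$. Lemma \ref{monomial} gives an $\sR$-linear combination $x$ of monomials of $\bU_N^+$ with $\psi_\la(x)=\iota(z^k\zeta_r(\fc_A))$. For large $r$, Theorem \ref{leading}, \eqref{shift} and \eqref{cut} give
$$\psi_\la(x)\equiv[A_r\sh k]\equiv\psi_\la\big(\theta_{A_r\sh k}\big).$$
Now apply Lemma \ref{rigid} to $x-\theta_{A_r\sh k}$.
\end{proof}

\section{Structure constants and positivity for $\dU$}

For $A,B\in\sY(n)$ write
$$\fc_A\fc_B=\sum_{C\in\sY(n)}\mathsf h_{A,B,C}\,\fc_C.$$
By Theorem \ref{modified} the constants $\mathsf h_{A,B,C}$ lie in $\sZ\cap\sR$, and they vanish unless
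\begin{equation}\label{weights}
\ol{\co(A)}=\ol{\ro(B)},\qquad\ol{\ro(C)}=\ol{\ro(A)},\qquad\ol{\co(C)}=\ol{\co(B)}.
\end{equation}
These conditions force $\sigma(A)$, $\sigma(B)$ and $\sigma(C)$ to be congruent modulo $n$. We can now prove the theorem of Fu and Shoji.

\begin{Thm}\label{main}
Let $A,B,C\in\sY(n)$ satisfy \eqref{weights}, as is the case whenever $\mathsf h_{A,B,C}\neq0$. There are $r_0,k_0\in\N$ such that, for all $N>n$, all $k\geq k_0$ and all $r\geq r_0$ in $\sigma(A)+n\N$, the matrices $A_r\sh k$, $B_r\sh k$, $C_r\sh{2k}$ lie in $\Theta^+(N)^{\ap}$ and
$$\mathsf h_{A,B,C}=\mathsf f_{A_r\sh k,\,B_r\sh k,\,C_r\sh{2k}}.$$
\end{Thm}
\begin{proof}
Let $\mathcal C$ be the finite set consisting of $C$ and all $C'$ with $\mathsf h_{A,B,C'}\neq0$. Choose $r_0$ and $k_0$ so that Proposition \ref{transfer} applies to $A$, to $B$ and to every $C'\in\mathcal C$. Put $\la=\ro(A_r)$ and $\mu=\co(A_r)$. By \eqref{weights} we have $\ro(B_r)=\mu$ and $\ro(C'_r)=\la$. Since $\zeta_r(\fc_A)=\zeta_r(\fc_A)1_\mu$ and $z$ is central, Proposition \ref{transfer} and \eqref{product} give
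\begin{align*}
\psi_\la\big(\theta_{A_r\sh k}\theta_{B_r\sh k}\big)
&=\iota\big(z^k\zeta_r(\fc_A)\big)\,\iota\big(z^k\zeta_r(\fc_B)\big)
=\iota\big(z^{2k}\zeta_r(\fc_A\fc_B)\big)\\
&=\psi_\la\Big(\sum_{C'\in\mathcal C}\mathsf h_{A,B,C'}\,\theta_{C'_r\sh{2k}}\Big).
\end{align*}
The matrices $C_r'\sh{2k}$ are distinct and have row sums $\ti\la$. Both arguments of $\psi_\la$ have coordinates in $\sR$. By Lemma \ref{rigid}, applied to their difference, they have the same coefficient of $\theta_{C_r\sh{2k}}$.
\end{proof}

\begin{Rem}
The indices in Theorem \ref{main} are those of \cite[5.4]{FS}. There the label $A$ is given to the element of $\dB$ whose image under $\zeta_r$, for every $r\in\sigma(A)+n\N$, is the canonical basis element of $\sS(n,r)$ congruent to $[A_r]$. By Theorem \ref{leading} this element can only be our $\fc_A$. The matrices denoted there by $\ti{A_k},\ti{B_k},\ti{C_k}$ are $A_r\sh{-k}$, $B_r\sh{-k}$, $C_r\sh{-2k}$, where $r=\sigma(A)+nm_1=\sigma(B)+nm_2=\sigma(C)+nm_C$.
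\end{Rem}

Positivity for $\dU$ is an immediate consequence.

\begin{Thm}\label{positivity}
All structure constants for $\dB$ lie in $\N[v,v^{-1}]$.
\end{Thm}
\begin{proof}
By Theorem \ref{main}, each nonzero one is a structure constant for $\mathbf B(n+1)^{\ap}$. These lie in $\N[v,v^{-1}]$ by Theorem \ref{half}.
\end{proof}

\end{document}
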